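\documentclass[10pt,twocolumn,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{bm}
\usepackage{braket}
\usepackage{hyperref}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Sharp Stability Threshold and Many-Body Fragmentation in a Bose Gas with $p$-wave Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spin-$1/2$ Bose gas with $s$-wave repulsion and $p$-wave attraction was predicted, on variational grounds, to form a fragmented condensate of singlet pairs. In this Letter we prove the matching lower bound. When momenta are restricted to the range in which the effective-range interaction is attractive, the Gross-Pitaevskii energy is an exact sum of squares. For $a_0\ge 3/(4r_e)$ its only minimizers are the ferromagnet below the density $1/(6\pi|a_1|)$ and planar spin spirals above it. For smaller $a_0$ the gas collapses. For the quantum Hamiltonian, the singlet ansatz gives the ground state energy up to an error of Lee-Huang-Yang order, uniformly in the volume, and the atoms concentrate near a sphere in momentum space. In the mean-field limit in a suitable fixed box, the zero-temperature density matrix has four eigenvalues $N/4-O(1)$. We also bound the energy at macroscopic total spin. The method extends to three and four components, where the momenta form a triangle and a tetrahedron, and to finite-range interactions without a cutoff.
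\end{abstract}
\maketitle

{\it Introduction.}--A Bose gas is fragmented when its one-body density matrix has several macroscopic eigenvalues. The best understood examples come from symmetry. The singlet of antiferromagnetic spin-$1$ bosons, for instance, is an average of simple condensates over all spin orientations~\cite{LPB,HoYip,Castin,Mueller}.

For spin $1/2$, spin-independent forces favor a ferromagnet, and the singlet of Refs.~\cite{KS,AL} survives only because spin is conserved. Liu and Zhang~\cite{LZ} proposed that $p$-wave attraction turns such a singlet into the ground state. Within a family of trial states they found a transition at $1+6\pi na_1=0$, and a positive compressibility for $a_0>3/(4r_e)$. Their calculation is an upper bound on the energy. It leaves open whether another spin texture, a density wave or a strongly correlated state lies lower. Plane-wave condensates had earlier been obtained variationally in two-channel models~\cite{RC,CR,Li}, and fragmentation is exact in an integrable model that retains only pairs of zero total momentum~\cite{LDO}. Later work has treated fluctuations about the zero-momentum state~\cite{Ye} and spirals caused by dipolar exchange~\cite{Dipolar}. To our knowledge, no lower bound has been given for the model of Ref.~\cite{LZ}.

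In this Letter we obtain one. We find all global minimizers of the Gross-Pitaevskii (GP) energy and the exact condition for stability. We then carry the bound over to arbitrary $N$-body states, and deduce fragmentation from the Hamiltonian without an ansatz. Proofs not given in the text are in the Supplementary Material (SM) below.

{\it The Model.}--We place $N$ bosons with $\nu$ internal states in a periodic rectangular box of volume $V$, and set $n=N/V$ and $\hbar=1$. Spin $1/2$ is the case $\nu=2$; we also allow $\nu=3,4$. The Hamiltonian is
\begin{equation}
\begin{split}
H={}&\sum_{{\bf k}\sigma}\frac{k^2}{2m}a^\dagger_{{\bf k}\sigma}a_{{\bf k}\sigma}
+\frac{1}{2V}\sum_{{\bf P}{\bf k}{\bf k}'}\sum_{\sigma\sigma'}\big(U_0+U^{(1)}_{{\bf k}{\bf k}'}\big)\\
&\times a^\dagger_{\frac{\bf P}{2}+{\bf k},\sigma}a^\dagger_{\frac{\bf P}{2}-{\bf k},\sigma'}
a_{\frac{\bf P}{2}-{\bf k}',\sigma'}a_{\frac{\bf P}{2}+{\bf k}',\sigma},
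\end{split}\label{H}
\end{equation}
where $U_0=4\pi a_0/m$ and
\begin{equation}
U^{(1)}_{{\bf k}{\bf k}'}=\frac{12\pi}{m}\Big[a_1+\frac{a_1^2r_e}{4}(k^2+k'^2)\Big]{\bf k}\cdot{\bf k}' .
\end{equation}
Here $a_0$ is the $s$-wave scattering length, $a_1<0$ the $p$-wave scattering volume and $r_e>0$ the effective range. $H$ is $SU(\nu)$ invariant. For $\nu=2$ it is the Hermitian part of the Hamiltonian of Ref.~\cite{LZ}, whose trial state is
\begin{equation}
\ket{\rm G}\propto\big(a^\dagger_{{\bf p}_0\uparrow}a^\dagger_{-{\bf p}_0\downarrow}-a^\dagger_{-{\bf p}_0\uparrow}a^\dagger_{{\bf p}_0\downarrow}\big)^{N/2}\ket{0}.\label{G}
\end{equation}

We keep only the single-particle momenta with
\begin{equation}
|{\bf k}|\le\Lambda,\qquad \Lambda^2=2/(|a_1|r_e).
\end{equation}
This is the whole range in which $U^{(1)}_{{\bf k}{\bf k}}\le0$. Reference~\cite{LZ} specifies no cutoff, but we show below that one is needed.

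The $p$-wave term is an exchange interaction. Define
\begin{equation}
q_0^2=2\Lambda^2,\quad w_0=\frac{12\pi}{mr_e},\quad n_c=\frac{1}{6\pi|a_1|},
\end{equation}
so that $w_0n_c=q_0^2/2m$. Expanding the squares shows that
\begin{equation}
\begin{split}
U^{(1)}_{{\bf k}{\bf k}'}&=-\tfrac12\big[w({\bf k}-{\bf k}')-w({\bf k}+{\bf k}')\big],\\
w({\bf q})&=w_0(1-q^2/q_0^2)^2 .
\end{split}\label{w}
\end{equation}
For a spinor field $\psi({\bf r})$ let $\rho=\psi^\dagger\psi$ be the density and $M=\psi\psi^\dagger-\rho/\nu$ the traceless spin density matrix. Put $\hat M=M/\rho$ and $s=\Tr\hat M^2=1-1/\nu$. The two terms of eq.~(\ref{w}) couple $\rho$ to $\rho$ and $\psi\psi^\dagger$ to $\psi\psi^\dagger$, respectively. The GP energy is therefore
\begin{equation}
\cE=\int\Big[\frac{|\nabla\psi|^2}{2m}+\frac{U_0}{2}\rho^2+\frac14\Tr(MwM)-\frac s4\rho w\rho\Big],\label{GP}
\end{equation}
where $w$ acts as $w_0L^2$, with $L=1+\Delta/q_0^2$.

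{\it Ground State Properties.}--Let $U_c=sw_0/2$ and
\begin{equation}
e(n)=\tfrac12U_0n^2-\tfrac12U_c\,[\max(n-n_c,0)]^2 .
\end{equation}
For $n>n_c$ define $Q^2=q_0^2(1-n_c/n)$ and $p_0^2=sQ^2/2$. Our first result is the following.

{\bf (I)} {\it If $U_0\ge U_c$, every field with $\int\rho=N$ has $\cE\ge Ve(n)$. For $n\le n_c$, equality holds exactly for constant $\psi$. For $n>n_c$, it holds exactly for
\begin{equation}
\psi=\sqrt{n/\nu}\;\sum_{j=1}^{\nu}\chi_j\,e^{i{\bf p}_j\cdot{\bf r}},\label{simplex}
\end{equation}
where the spinors $\chi_j$ are orthonormal and the ${\bf p}_j$ form a regular simplex of edge $Q$ centered at the origin. If $U_0<U_c$, the ground state energy $E_0$ of $H$ obeys $E_0/N\to-\infty$ in the thermodynamic limit at every density.}

The vertices have $|{\bf p}_j|=p_0<\Lambda$. We call the box commensurate if they can be chosen among its momenta, or if $n\le n_c$. In other boxes, rounding the ${\bf p}_j$ changes the energy by $o(V)$ as the sides grow.

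To prove the bound, let ${\bf A}=\psi^\dagger\nabla\psi$ and split $|\nabla\psi|^2$ into
\begin{equation}
K_\parallel=|{\bf A}|^2/\rho,\qquad K_\perp=|\nabla\psi|^2-K_\parallel .
\end{equation}
Both parts are nonnegative. (A nonzero trigonometric polynomial $\psi$ vanishes only on a null set.) Since $\Tr\hat M=0$,
\begin{equation}
\Tr(\hat M\Delta M)=\frac{\psi^\dagger\Delta(\psi\psi^\dagger)\psi}{\rho}-\frac{\Delta\rho}{\nu}=s\Delta\rho-2K_\perp .
\end{equation}
For any constant $f$ it follows that
\begin{equation}
\begin{split}
\int\Tr(LM)^2=\int\Big[&\Tr(LM-f\hat M)^2\\
&+s(2f\rho-f^2)-\frac{4f}{q_0^2}K_\perp\Big].
\end{split}
\end{equation}
Choose $f=\min(n,n_c)$ and insert this in eq.~(\ref{GP}). The terms without derivatives can be arranged as $\frac12U_0\rho^2-\frac12U_c(\rho-f)^2$, which we expand about $\rho=n$. With $\mu=U_0n-U_c(n-f)$, this gives the identity
\begin{equation}
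\cE=Ve(n)+\mu\int(\rho-n)+\cD,\label{identity}
\end{equation}
valid for fields of any norm, where
\begin{equation}
\begin{split}
\cD=\int\Big[&\frac{K_\parallel}{2m}+\Big(1-\frac{f}{n_c}\Big)\frac{K_\perp}{2m}+\frac{U_0-U_c}{2}(\rho-n)^2\\
&+\frac{w_0}{4}\Tr(LM-f\hat M)^2+\frac{U_c}{2}\big(\rho^2-(L\rho)^2\big)\Big].
\end{split}\label{D}
\end{equation}
The first four terms are nonnegative at each point. The density contains only wave vectors with $q^2\le4\Lambda^2=2q_0^2$, where $|1-q^2/q_0^2|\le1$. The last term therefore has a nonnegative integral, and $\cD\ge0$. The equality cases and the collapse are treated in SM~A and B.

Three remarks follow. First, for $\nu=2$ the state (\ref{simplex}) is a planar spin spiral of wave vector $2{\bf p}_0$, and $\ket{\rm G}$ is its projection onto total spin zero. The values of $n_c$, $p_0$ and $e(n)$ are those of Ref.~\cite{LZ}, and $U_0\ge U_c$ reads $a_0\ge3/(4r_e)$. The compressibility condition is thus sufficient for global stability, and no crystal, multi-spiral or phase-separated state intervenes at any density. Second, $n_c$ does not depend on $\nu$. Three components condense on a triangle if $a_0\ge1/r_e$, and four on a tetrahedron if $a_0\ge9/(8r_e)$. Third, the argument is related to the Luttinger-Tisza method~\cite{LT,LK} and its continuum form for helimagnets~\cite{BV}. That method does not apply directly, because the spin length here is the variable density and the kinetic energy is not quadratic in $M$. Subtracting $f\hat M$ inside the square deals with both points.

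{\it Fragmentation.}--We now turn to the quantum problem. Let $\epsilon$ be the number of allowed momenta divided by $N$, and set
\begin{equation}
\delta=\epsilon n\Big[\frac{\nu\Lambda^2}{2m}+(\nu+1)\Big(1+\frac{\nu\epsilon}{2}\Big)U_0n\Big].\label{delta}
\end{equation}
Below, $C$ denotes constants that depend only on $n/n_c$ and $U_0/U_c$, and not on the box.

{\bf (II)} {\it If $U_0\ge U_c$, then
\begin{equation}
V(e-\delta)\le E_0\le Ve,\label{E0}
\end{equation}
with $o(V)$ added on the right if the box is not commensurate. Suppose also that $U_0>U_c$, $n>n_c$ and $\epsilon\le1$. Then every $N$-particle state with $\langle H\rangle\le V(e+\delta)$ satisfies
\begin{align}
\sum_{{\bf k}\sigma}(k^2-p_0^2)^2\langle a^\dagger_{{\bf k}\sigma}a_{{\bf k}\sigma}\rangle&\le C\epsilon\,p_0^4N,\label{shell}\\
\langle N_\varphi\rangle&\le N/\nu+C\sqrt\epsilon\,N,\label{orbital}\\
\langle{\bf S}^2\rangle&\le C\epsilon N^2\quad(\nu=2).\label{spin}
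\end{align}
Here $N_\varphi$ counts the atoms of all spins in an arbitrary spatial orbital $\varphi$, and ${\bf S}$ is the total spin. For $n<n_c$, one has instead $\sum k^2\langle a^\dagger_{{\bf k}\sigma}a_{{\bf k}\sigma}\rangle\le C\epsilon\Lambda^2N$.}

The energy condition includes all ground states in a commensurate or sufficiently large box. The proof (SM~C and D) averages eq.~(\ref{identity}) over coherent states, following Refs.~\cite{Berezin,Lieb,LSY}.

The small parameter is the usual one for a dilute gas. For $\nu=2$ and $n>n_c$ we have $\Lambda^2=4mU_cn_c\le16\pi na_0$. In the thermodynamic limit this gives
\begin{equation}
\epsilon=\frac{\Lambda^3}{6\pi^2n}\le\frac{32}{3\sqrt\pi}\sqrt{na_0^3},\qquad
\delta\le(7+3\epsilon)\,\epsilon\,U_0n^2 .
\end{equation}
No many-body state can therefore improve on $\ket{\rm G}$ by more than a term of Lee-Huang-Yang order~\cite{LHY}.

Equation~(\ref{shell}) puts the atoms near the sphere $|{\bf k}|=p_0$ and leaves only a fraction $O(\epsilon)$ at zero momentum. In a ground state of definite total momentum, the one-body density matrix is diagonal in ${\bf k}$. By eq.~(\ref{orbital}), its eigenvalues are then at most $N/\nu+C\sqrt\epsilon N$. In the zero-temperature ensemble (the equal mixture of all ground states) it is also proportional to the identity in spin space, and the bound drops to $N/\nu^2+C\sqrt\epsilon N$.

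A fixed box allows a full description. Take $\nu=2$, $n>n_c$, $U_0>U_c$ and a box in which $\pm{\bf p}_0$ are the only momenta on the sphere. Let $N\to\infty$ with $m$, $\Lambda$, $n/n_c$ and $U_0/U_c$ fixed, which is the standard mean-field limit. Then $\epsilon N$ is constant, so eq.~(\ref{shell}) leaves only $O(1)$ atoms outside $\pm{\bf p}_0$. The ensemble is invariant under translation, inversion and spin rotation. Hence {\it its one-body density matrix has four equal eigenvalues $N/4-O(1)$, and all the others sum to $O(1)$}. Moreover, its normalized $r$-body density matrix has the same limit as that of $\ket{\rm G}$ for every fixed $r$ (SM~D).

{\it Density Fluctuations.}--By eq.~(\ref{identity}), the spiral is an unconstrained minimizer of $\cE-\mu\int\rho$. Its Hessian is nonnegative, so the Bogoliubov frequencies are real at every wave vector, and not only in the sound regime.

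This stability fails if the cutoff is removed. Take $\psi=\sqrt{\rho/2}\,(e^{i\theta/2},e^{-i\theta/2})$, depending only on $x$. The terms of eq.~(\ref{GP}) with four derivatives are
\begin{equation}
\frac{w_0}{8q_0^4}\big[\rho^2\theta'^4-2\rho\rho''\theta'^2+(2\rho'\theta'+\rho\theta'')^2\big].
\end{equation}
Put $\rho=n+u$ and $\theta'=Q(1-4u/n)$, with $u=u_0\cos Kx$. At order $u_0^2K^2$ the bracket averages to $-5Q^2K^2u_0^2$. The only other contribution of this order comes from $\rho'^2/(8m\rho)$. Together they give
\begin{equation}
\frac{\cE}{V}-e=\frac{u_0^2}{16mn}\Big[\Big(6-\frac{5n}{n_c}\Big)K^2+O(1)\Big]+O(u_0^3),
\end{equation}
where $O(1)$ refers to large $K$. For $n>6n_c/5$ the polynomial interaction without a cutoff is thus unstable at short wavelengths, however large $a_0$ is.

The instability is an artifact of the growth of $w$ at large $q$. For a bounded kernel no cutoff is needed, as the following GP result shows (SM~F).

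{\bf (III)} {\it In eq.~(\ref{GP}), let $w$ be any bounded radial kernel with $w(q)\le w(0)$, and allow all momenta. Suppose that, for some $c$ and some $\gamma,\kappa,Q>0$,
\begin{equation}
w(q)\ge c+\frac{\gamma}{q^2+\kappa^2},\qquad(Q^2+\kappa^2)^2=m\gamma n,\label{yukawa}
\end{equation}
with equality at $q=Q$. If $U_0\ge s[w(0)-c]/2$ and the box is commensurate, the minimizers at density $n$ are exactly the states (\ref{simplex}) of edge $Q$.}

Condition (\ref{yukawa}) can be met whenever $w$ is smooth and $q^2/(mn)+w(q)$ has a unique, nondegenerate global minimum at some $q=Q>0$. The spiral is then the global minimizer for strong enough repulsion. For the Yukawa kernel $w=\gamma/(q^2+\kappa^2)$ one takes $c=0$, and the threshold is sharp. Matching its expansion to eq.~(\ref{w}) gives $\kappa^2=2q_0^2$ and $w(0)=4w_0$. The spiral again appears above $n_c$, but for $\nu=2$ stability now requires $a_0\ge3/r_e$. The coefficient $3/4$ is therefore specific to the effective-range kernel.

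{\it Spin Excitations.}--States of higher spin were left open in Ref.~\cite{LZ}. Let $\nu=2$, $n>n_c$ and $U_0>U_c$, and let $E_S$ be the lowest energy at total spin $S$. Define
\begin{equation}
J=\frac{6\pi}{mr_e}\Big(1-\frac{n_c}{n}\Big)^2 .
\end{equation}
We show in SM~E that
\begin{equation}
\begin{split}
E_S-Ve&\ge\Big(1-\frac{3}{4a_0r_e}\Big)\frac{JS(S+1)}{V}-V\delta,\\
E_S-Ve&\le\frac{JS^2}{V}+o(V).
\end{split}\label{ES}
\end{equation}
The upper bound holds at fixed $S/N$ with $(1+2S/N)Q<2\Lambda$. For $S/N\gg\sqrt\epsilon$, these bounds fix the cost of magnetizing the gas to within the factor $1-3/(4a_0r_e)$. The coefficient $J$ is independent of $a_0$ and vanishes quadratically at the transition. It differs from the scale $U_0-U^{(1)}_{{\bf p}_0{\bf p}_0}$ found for $S=1$ in Ref.~\cite{LZ}, where the two momenta are held equally populated. Equation~(\ref{ES}) does not resolve individual levels at small $S$.

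{\it Conclusion.}--An exact sum of squares turns the variational phase diagram of the $p$-wave Bose gas into a theorem, with a necessary and sufficient stability condition. It also controls the quantum ground state uniformly in the volume, and yields triangular and tetrahedral condensates for more components. We have not proved that the finite-$N$ ground state has exactly $S=0$, nor that individual modes remain macroscopically occupied when $V\to\infty$ at fixed $\epsilon$. Those questions remain open here, as does the ground state for $\nu\ge5$, where no regular simplex fits in three dimensions.

\onecolumngrid
\bigskip
\begin{center}{\bf Supplementary Material}\end{center}

Norms $\|\cdot\|$ are $L^2$ norms over the box, matrices carry the Hilbert-Schmidt norm, and repeated spatial indices are summed. For $n>n_c$ we write
\[
Y=(\Delta+Q^2)M,\qquad F=(\Delta+p_0^2)\psi .
\]
The definition of $Q$ gives
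\begin{equation}
Y=q_0^2\Big[(LM-n_c\hat M)-\frac{n_c}{n}(\rho-n)\hat M\Big].\label{Y}
\end{equation}
Applying the product rule to $\Delta(\psi\psi^\dagger)$, and using $sQ^2=2p_0^2$, gives
\begin{equation}
\rho F+(F^\dagger\psi)\psi=Z\equiv Y\psi-2A_i^*\partial_i\psi+\frac{\Delta\rho}{\nu}\psi,\qquad
{\rm Im}\,\psi^\dagger F=\nabla\cdot{\rm Im}\,{\bf A}.\label{Z}
\end{equation}
Splitting $F$ into parts parallel and orthogonal to $\psi$, we obtain
\begin{equation}
|F|^2\le\frac{|Z|^2}{\rho^2}+\frac{(\nabla\cdot{\rm Im}\,{\bf A})^2}{\rho}.\label{Fpoint}
\end{equation}

\medskip
{\it A. The minimizers.}--Constant fields (for $n\le n_c$) and the fields (\ref{simplex}) (for $n>n_c$) make every term of $\cD$ vanish. Conversely, $\cD=0$ forces ${\bf A}=0$. Then $\rho=n$ and $n\partial_i\psi=(\partial_iM)\psi$. If $n\le n_c$, the fourth term of $\cD$ gives $\Delta M=0$, so $M$ and $\psi$ are constant.

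Now let $n>n_c$. Equations (\ref{Y})--(\ref{Fpoint}) give $Y=0$ and $F=0$. The equation $Y=0$ then reads
\[
\partial_i\psi\,\partial_i\psi^\dagger=b\,(1-\psi\psi^\dagger/n),\qquad b=nQ^2/2\nu .
\]
Hence the $3\times3$ Gram matrix $g_{ij}=\partial_i\psi^\dagger\partial_j\psi$ is $b$ times a projector of rank $\nu-1$. It is real, since $2i\,{\rm Im}\,g_{ij}=\partial_iA_j-\partial_jA_i=0$. We first show that $g$ is constant.

For $\nu=4$, $g_{ij}=b\delta_{ij}$.

For $\nu=2$, write $\partial_i\psi=d_i\tilde\psi$ with $\tilde\psi=(-\psi_\downarrow^*,\psi_\uparrow^*)$. Then $\partial_j\partial_i\psi=(\partial_jd_i)\tilde\psi-d_id_j^*\psi$. Symmetry in $i,j$ makes ${\bf d}$ curl free, and $F=0$ makes it divergence free. It is harmonic and periodic, hence constant, and so is $g_{ij}=nd_i^*d_j$.

For $\nu=3$, write locally $g_{ij}=b(\delta_{ij}-v_iv_j)$, where ${\bf v}$ is a unit field with ${\bf v}\cdot\nabla\psi=0$. Since $g$ is real, $\partial_ig_{ij}={\rm Re}\,\Delta\psi^\dagger\partial_j\psi+\frac12\partial_j\Tr g=0$. This gives $\nabla\cdot{\bf v}=0$ and $({\bf v}\cdot\nabla){\bf v}=0$. The flow of ${\bf v}$ therefore preserves the one-form $v_idx^i$. It also preserves $g$, because it preserves $\psi$. It thus preserves $\delta_{ij}$, so ${\bf v}={\bf a}+\bm\omega\times{\bf r}$. The condition $|{\bf v}|=1$ forces $\bm\omega=0$.

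We may now choose axes so that $\psi$ depends only on $x_1,\dots,x_{\nu-1}$, with $g_{ij}=b\delta_{ij}$ for these indices. The remaining step is a rigidity argument of the kind known for flat minimal totally real submanifolds~\cite{Ejiri}. The spinors $\psi,\partial_1\psi,\dots,\partial_{\nu-1}\psi$ form an orthogonal basis. Constancy of $g$ makes ${\rm Re}\,\partial_l\psi^\dagger\partial_i\partial_j\psi$ antisymmetric in $l,i$. It is also symmetric in $i,j$, so it vanishes. Therefore
\begin{equation}
\partial_i\partial_j\psi=-(b/n)\delta_{ij}\psi+i\Gamma_{ijl}\,\partial_l\psi,\qquad
\Gamma_{ijl}=b^{-1}{\rm Im}\,\partial_l\psi^\dagger\partial_i\partial_j\psi .\label{frame}
\end{equation}
By eq.~(\ref{frame}), inner products of second derivatives are real. Hence $\partial_h\Gamma_{ijl}=b^{-1}{\rm Im}\,\partial_l\psi^\dagger\partial_h\partial_i\partial_j\psi$ is symmetric in $h,i,j$. Also $\Gamma_{hhl}=0$, because $F=0$. Thus $\Delta\Gamma_{ijl}=\partial_i\partial_j\Gamma_{hhl}=0$, and $\Gamma$ is constant.

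Each momentum ${\bf k}$ present in $\psi$ then satisfies $k_ik_j=(b/n)\delta_{ij}+\Gamma_{ijl}k_l$. This says that $(1,{\bf k})\in\mathbb{R}^\nu$ is a joint eigenvector of fixed matrices, with eigenvalues $k_i$. There are consequently at most $\nu$ such momenta ${\bf p}_j$; call their spinor amplitudes $u_j$. Integrating $Y=0$ gives $\sum_ju_ju_j^\dagger=n/\nu$, so there are exactly $\nu$ amplitudes, orthogonal and of equal norm. The matrices $u_ju_l^\dagger$ are linearly independent, so $Y=0$ forces $|{\bf p}_j-{\bf p}_l|=Q$ for $j\ne l$. Finally, ${\bf A}=0$ gives $\sum_j{\bf p}_j=0$.

\medskip
{\it B. Collapse.}--Let $U_0<U_c$. Take $\psi=\phi\,\nu^{-1/2}\sum_j\chi_je^{i{\bf p}_j\cdot{\bf r}}$ with a centered simplex of edge $q_0$, rounded to box momenta. Give the scalar $\phi$ equal Fourier amplitudes on $|{\bf k}|\le\eta$, with $\|\phi\|^2=N$. Writing $\rho=\sum_{\bf q}\rho_{\bf q}e^{i{\bf q}\cdot{\bf r}}$, the interaction energy is
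\[
V\sum_{|{\bf q}|\le2\eta}|\rho_{\bf q}|^2\Big[\frac{U_0}{2}-\frac s4w({\bf q})+\frac{1}{4\nu^2}\sum_{j\ne l}w({\bf q}+{\bf p}_j-{\bf p}_l)\Big].
\]
For small fixed $\eta$ and a large box, $\psi$ lies within the cutoff and the bracket is at most $-(U_c-U_0)/4$. Now $\sum_{\bf q}\rho_{\bf q}=\rho(0)$ is of order $N\eta^3$, and the sum has $O(V\eta^3)$ terms. The Cauchy-Schwarz inequality gives $V\sum|\rho_{\bf q}|^2\ge{\rm const}\times\eta^3N^2$. The state with all $N$ atoms in $\psi/\sqrt N$ has the same kinetic energy as $\psi$, which is $O(N)$, and $1-1/N$ times its interaction energy. Hence $E_0/N\to-\infty$.

\medskip
{\it C. The many-body energy.}--For the upper bound in eq.~(\ref{E0}), put all atoms in a minimizer. Its GP interaction energy is $\frac V2[U_0n^2-U_c(n^2-f^2)]\ge0$, so the factor $1-1/N$ gives $E_0\le Ve$.

For the lower bound, write $\psi_\sigma=V^{-1/2}\sum_{\bf k}z_{{\bf k}\sigma}e^{i{\bf k}\cdot{\bf r}}$, and let $\ket z$ be the corresponding normalized coherent state. An $N$-particle density operator $\varrho$ defines the probability measure $\bra z\varrho\ket z\prod d^2z_{{\bf k}\sigma}/\pi$. We denote averages over this measure by a bar. The average of a polynomial $P$ is the expectation of its antinormally ordered operator. That operator is the normally ordered form of $\exp(\sum\partial_z\partial_{z^*})P$. For $P=\cE$, the direct and exchange contractions in eq.~(\ref{H}) give
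\[
\overline{\cE}=\langle H\rangle+\nu\sum_{\bf k}\frac{k^2}{2m}+\sum_{{\bf k}\sigma}h_{\bf k}\Big(\langle a^\dagger_{{\bf k}\sigma}a_{{\bf k}\sigma}\rangle+\frac12\Big),\qquad
h_{\bf k}=\frac1V\sum_{{\bf k}'}\Big[(\nu+1)U_0+(\nu-1)U^{(1)}_{{\bf t}{\bf t}}\Big],
\]
where ${\bf t}=({\bf k}-{\bf k}')/2$. Since $|{\bf t}|\le\Lambda$, we have $U^{(1)}_{{\bf t}{\bf t}}\le0$ and $h_{\bf k}\le(\nu+1)U_0\epsilon n$. Thus $\overline\cE\le\langle H\rangle+V\delta$. Also $\overline{\int\rho}=N(1+\nu\epsilon)$ and $\mu\ge0$. Averaging eq.~(\ref{identity}) now yields
\begin{equation}
\langle H\rangle\ge V(e-\delta)+\overline{\cD},\label{master}
\end{equation}
which proves eq.~(\ref{E0}).

\medskip
{\it D. Structure of low-energy states.}--Under the hypotheses of (II), eq.~(\ref{master}) gives $\overline\cD\le2V\delta\le C\epsilon U_cn^2V$. For $n<n_c$ the claim follows from $\cD\ge(1-n/n_c)\|\nabla\psi\|^2/2m$ and $\overline{|z_{{\bf k}\sigma}|^2}=\langle a^\dagger_{{\bf k}\sigma}a_{{\bf k}\sigma}\rangle+1$.

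Let $n>n_c$. Equations (\ref{D}) and (\ref{Y}) and the Cauchy-Schwarz inequality give
\begin{equation}
\|Y\|^2\le\frac{4q_0^4}{w_0}\,\frac{U_0}{U_0-U_c}\,\cD,\qquad
\|\rho-n\|^2\le\frac{2\cD}{U_0-U_c},\qquad
\int K_\parallel\le2m\cD .\label{three}
\end{equation}
We claim that every field within the cutoff satisfies
\begin{equation}
\|F\|^2\le\frac{C}{n}\Big(\|Y\|^2+q_0^4\|\rho-n\|^2+q_0^2n\int K_\parallel\Big).\label{Fbound}
\end{equation}
Since $\overline{\|F\|^2}$ exceeds the left side of eq.~(\ref{shell}), that equation follows from eqs.~(\ref{three}) and (\ref{Fbound}).

To prove the claim, fix a smooth compactly supported function of ${\bf k}/q_0$ that equals one on the allowed momenta. It represents $\psi$, $\nabla\psi/q_0$ and $F/q_0^2$ as convolutions of $\psi$ over $\mathbb{R}^3$, with kernels bounded by a constant times $q_0^3(1+q_0r)^{-4}$. Normalize this last function to unit integral, and let $\tilde\rho$ be its convolution with $\rho$. The Cauchy-Schwarz and Young inequalities give
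\[
\rho\le C\tilde\rho,\qquad|\nabla\psi|^2\le Cq_0^2\tilde\rho,\qquad|F|^2\le Cq_0^4\tilde\rho,\qquad\|\tilde\rho-n\|\le\|\rho-n\| .
\]
Let $\Omega$ be the set where $\rho\ge n/2$ and $\tilde\rho\le2n$. Its complement has volume at most $5\|\rho-n\|^2/n^2$. Hence
\[
\int_{\Omega^c}\tilde\rho\le8\|\rho-n\|^2/n,\qquad\int_{\Omega^c}\tilde\rho^2\le12\|\rho-n\|^2 .
\]
The first inequality bounds $\int_{\Omega^c}|F|^2$ as required. On $\Omega$, eqs.~(\ref{Z}) and (\ref{Fpoint}) give
\[
|F|^2\le\frac Cn\Big[|Y|^2+q_0^2nK_\parallel+(\Delta\rho)^2+(\nabla\cdot{\rm Im}\,{\bf A})^2\Big].
\]
Both $\rho$ and ${\bf A}$ contain only wave vectors with $q^2\le2q_0^2$. Thus $\|\Delta\rho\|\le2q_0^2\|\rho-n\|$ and $\|\nabla\cdot{\rm Im}\,{\bf A}\|^2\le2q_0^2\|{\bf A}\|^2$. Splitting the box once more,
\[
\|{\bf A}\|^2=\int\rho K_\parallel\le Cn\int K_\parallel+Cq_0^2\int_{\Omega^c}\tilde\rho^2 .
\]
This proves eq.~(\ref{Fbound}).

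For eq.~(\ref{orbital}), it suffices to consider normalized orbitals within the cutoff. Let $z_\varphi=\int\varphi^*\psi\in\mathbb{C}^\nu$. Bessel's inequality gives $z_\varphi z_\varphi^\dagger\le\int\psi\psi^\dagger$ as matrices. Using $\int Y=Q^2\int M$,
\[
|z_\varphi|^2\le\frac1\nu\int\rho+\Big|\int M\Big|\le\frac1\nu\int\rho+\frac{\sqrt V\,\|Y\|}{Q^2}.
\]
Now average, and use eq.~(\ref{three}) and $\overline{|z_\varphi|^2}=\langle N_\varphi\rangle+\nu$. Equation~(\ref{spin}) is proved in SM~E.

For the $r$-body density matrices in a fixed box we use the de Finetti argument of Ref.~\cite{LNR}. Rescale $\psi=\sqrt N\phi$. By eq.~(\ref{identity}), $\cD/N$ is a polynomial in $\phi$ that does not depend on $N$, and its average tends to zero. The variable $\|\psi\|^2$ has a Gamma distribution with shape $N(1+2\epsilon)$. Hence $\|\phi\|\to1$, with all moments bounded. Any limit of the measures is therefore supported on the minimizers (\ref{simplex}), which in this box form one orbit of $U(2)$. The measures are $U(2)$ invariant, so the limit is the unique invariant measure on that orbit. Normally and antinormally ordered moments of $\phi$ differ by $O(1/N)$, so the limit determines all normalized $r$-body density matrices. The same reasoning applies to $\ket{\rm G}$, which is a singlet and has energy at most $Ve$ by eq.~(\ref{trial}) below. The two limits therefore agree.

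\medskip
{\it E. Fixed total spin.}--For $\nu=2$, $\int M={\bf S}_{\rm cl}\cdot\bm\sigma$ with ${\bf S}_{\rm cl}=\frac12\int\psi^\dagger\bm\sigma\psi$. Hence $\|Y\|^2\ge2Q^4|{\bf S}_{\rm cl}|^2/V$. The Pauli matrices are traceless, so antinormal ordering maps ${\bf S}_{\rm cl}$ to ${\bf S}$. The map from a state to its coherent-state amplitudes is an isometry, which implies $\langle{\bf S}^2\rangle\le\overline{|{\bf S}_{\rm cl}|^2}$. Since $J=w_0Q^4/2q_0^4$, eq.~(\ref{three}) gives
\[
\overline\cD\ge(1-U_c/U_0)\,J\langle{\bf S}^2\rangle/V .
\]
With eq.~(\ref{master}), this proves eq.~(\ref{spin}) and the lower bound in eq.~(\ref{ES}).

For the upper bound use the spin-$S$ state
\[
(a^\dagger_{{\bf k}_1\uparrow})^{2S}\big(a^\dagger_{{\bf k}_1\uparrow}a^\dagger_{{\bf k}_2\downarrow}-a^\dagger_{{\bf k}_2\uparrow}a^\dagger_{{\bf k}_1\downarrow}\big)^{N/2-S}\ket0 .
\]
Its two orbitals hold $N_{1,2}=N/2\pm S$ atoms, with spins ${\bf S}_{1,2}$ of length $N_{1,2}/2$. The number of singlet pairs between them is $N_s=N_1N_2/4-{\bf S}_1\cdot{\bf S}_2=N_2(N_1+1)/2$. With ${\bf t}=({\bf k}_1-{\bf k}_2)/2$, its energy is
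\begin{equation}
\sum_{i=1,2}\Big[\frac{N_ik_i^2}{2m}+\frac{U_0}{2V}N_i(N_i-1)\Big]+\frac2V\Big[U_0(N_1N_2-N_s)+U^{(1)}_{{\bf t}{\bf t}}N_s\Big].\label{trial}
\end{equation}
Choose ${\bf k}_1=N_2{\bf Q}/N$ and ${\bf k}_2=-N_1{\bf Q}/N$, with $|{\bf Q}|=Q$, rounded to box momenta. These lie within the cutoff under the stated condition. Since $Q^2/(2mn)+U^{(1)}_{{\bf t}{\bf t}}=-J$, the energy is
\[
\frac{U_0N^2}{2V}-\frac{JN_1N_2}{V}+o(V)=Ve+\frac{JS^2}{V}+o(V).
\]
For $S=0$ in a commensurate box the state is $\ket{\rm G}$, and eq.~(\ref{trial}) equals $Ve-nU_0+nU^{(1)}_{{\bf t}{\bf t}}/2\le Ve$.

\medskip
{\it F. Bounded kernels.}--We prove (III) for $\psi\in H^1$. By eq.~(\ref{yukawa}) and completion of a square, every Hermitian matrix field $B\in H^1$ satisfies
\[
\int\Tr(MwM)\ge sc\int\rho^2+\int\Tr\Big[2BM-\frac1\gamma\big((\nabla B)^2+\kappa^2B^2\big)\Big].
\]
Take $B=\sqrt{\gamma\rho/m}\,\hat M$. It is a Lipschitz function of $\psi$, and so lies in $H^1$. We have $\rho\Tr(\nabla\hat M)^2=2K_\perp$ and $|\nabla\sqrt\rho|^2\le K_\parallel$. Hence $\Tr(\nabla B)^2\le(\gamma/m)(sK_\parallel+2K_\perp)$. Using also $\int\rho w\rho\le w(0)\int\rho^2$,
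\[
\cE\ge\int\Big[\frac{2-s}{4m}K_\parallel+\frac12\Big(U_0-\frac s2\,[w(0)-c]\Big)\rho^2+\frac s2\sqrt{\frac\gamma m}\,\rho^{3/2}-\frac{s\kappa^2}{4m}\rho\Big].
\]
The terms in $\rho$ form a convex function, so Jensen's inequality bounds them by their value at $\rho=n$. Equality throughout requires ${\bf A}=0$, $\rho=n$ and $(\kappa^2-\Delta)B=\gamma M$. The last condition is $(\Delta+Q^2)M=0$. Then $M$ is smooth, and so is $\psi$, because $n\partial_i\psi=(\partial_iM)\psi$. SM~A now shows that $\psi$ has the form (\ref{simplex}). Conversely, these states saturate every step. For the Yukawa kernel with $U_0<sw(0)/2$, the trial field of SM~B with a sufficiently long edge gives $\cE/N\to-\infty$, so the threshold is sharp.

Finally, let $\Phi(q)=q^2/(mn)+w(q)$ have a unique nondegenerate global minimum at $Q>0$. Given $\kappa$, fix $\gamma$ and $c$ by the two equalities in (III). The inequality in eq.~(\ref{yukawa}) then becomes
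\[
\Phi(q)-\Phi(Q)\ge\frac{(q^2-Q^2)^2}{mn(q^2+\kappa^2)},
\quad\text{or equivalently}\quad
w(Q)-w(q)\le\frac{(q^2-Q^2)(Q^2+\kappa^2)}{mn(q^2+\kappa^2)} .
\]
For $q>Q$, the right side of the second form is at least $\min(q^2-Q^2,Q^2+\kappa^2)/(2mn)$. Since $w$ is bounded, that form holds once $q$ and $\kappa$ exceed fixed values. On the remaining compact range of $q$, $\Phi(q)-\Phi(Q)$ is at least a positive constant times $(q^2-Q^2)^2$. The first form therefore holds there for large $\kappa$.

\begin{thebibliography}{99}
\bibitem{LPB} C. K. Law, H. Pu, and N. P. Bigelow, Phys. Rev. Lett. {\bf 81}, 5257 (1998).
\bibitem{HoYip} T.-L. Ho and S. K. Yip, Phys. Rev. Lett. {\bf 84}, 4031 (2000).
\bibitem{Castin} Y. Castin and C. Herzog, arXiv:cond-mat/0012040.
\bibitem{Mueller} E. J. Mueller, T.-L. Ho, M. Ueda, and G. Baym, Phys. Rev. A {\bf 74}, 033612 (2006).
\bibitem{KS} A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. {\bf 89}, 170403 (2002).
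\bibitem{AL} S. Ashhab and A. J. Leggett, Phys. Rev. A {\bf 68}, 063612 (2003).
\bibitem{LZ} M. Liu and S. Zhang, arXiv:2401.14751.
\bibitem{RC} L. Radzihovsky and S. Choi, Phys. Rev. Lett. {\bf 103}, 095302 (2009).
\bibitem{CR} S. Choi and L. Radzihovsky, Phys. Rev. A {\bf 84}, 043612 (2011).
\bibitem{Li} Z. Li, J.-S. Pan, and W. V. Liu, Phys. Rev. A {\bf 100}, 053620 (2019).
\bibitem{LDO} S. Lerma-Hern\'andez, J. Dukelsky, and G. Ortiz, Phys. Rev. Research {\bf 1}, 032021(R) (2019).
\bibitem{Ye} X. Ye and Z. Liang, arXiv:2503.01135.
\bibitem{Dipolar} D. Scheiermann, H. Hiyane, R. Lopes, and L. Santos, arXiv:2612.06086.
\bibitem{LT} J. M. Luttinger and L. Tisza, Phys. Rev. {\bf 70}, 954 (1946).
\bibitem{LK} D. H. Lyons and T. A. Kaplan, Phys. Rev. {\bf 120}, 1580 (1960).
\bibitem{BV} B. Binz and A. Vishwanath, Phys. Rev. B {\bf 74}, 214408 (2006).
\bibitem{Berezin} F. A. Berezin, Math. USSR Izv. {\bf 6}, 1117 (1972).
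\bibitem{Lieb} E. H. Lieb, Commun. Math. Phys. {\bf 31}, 327 (1973).
\bibitem{LSY} E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. Lett. {\bf 94}, 080401 (2005).
\bibitem{LHY} T. D. Lee, K. Huang, and C. N. Yang, Phys. Rev. {\bf 106}, 1135 (1957).
\bibitem{Ejiri} N. Ejiri, Proc. Amer. Math. Soc. {\bf 84}, 243 (1982).
\bibitem{LNR} M. Lewin, P. T. Nam, and N. Rougerie, arXiv:1310.2200.
\end{thebibliography}
\end{document}
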